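\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Maximum Clique in Circular Arc Graphs by Greedy Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moschetti, Polak, and Schmidt that a maximum clique among $n$ circular arcs can be found in time $O(n\log^2 n)$. The original proof relies on fast multiplication of core-sparse Monge matrices. A later proof by Koo and Moschetti, which also handles weights, replaces that tool with lazy propagation over persistent segment trees, justified by a planarity argument. Our algorithm is one recursion on a set of red and blue points. Each call returns a set of red--blue pairs, and the results of two calls are combined by a three-step greedy rule. The only data structure is a static tournament tree, and the analysis is a counting argument that invokes no outside theorem.
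\end{abstract}

\section{Introduction}

Maximum clique is NP-hard in general graphs, but it can become easy when the graph is the intersection graph of given geometric objects. For intervals on a line one sweep suffices, because pairwise intersecting intervals have a point in common. This \emph{Helly property} is lost in \emph{circular arc graphs}, the intersection graphs of arcs of a circle: three arcs can go around the circle and meet only in pairs.

For decades, all algorithms for this class needed at least quadratic time on dense instances~\cite{Hsu85,AH87,BK97}. Moschetti, Polak, and Schmidt~\cite{MPS26} recently achieved time $O(n\log^2 n)$ for $n$ arcs. They pass from arcs to red and blue points, from points to staircases, and from staircases to shortest paths in a planar grid. They then compute the distances with the core-sparse Monge multiplication of Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK25}.

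The simplest earlier proof we know of is due to Koo and Moschetti~\cite{KM26}, who build on an idea of Korogi~\cite{Kor26}. They implicitly evaluate a dynamic program over staircases that has $\Theta(n^3)$ entries. Its rows are stored in fully persistent segment trees. A monotonicity property, derived from planarity, lets them take the pointwise maximum of two rows by a binary search and a concatenation. These maxima are applied lazily to whole ranges of rows, and a further argument shows that the monotonicity survives the lazy propagation.

\subsection{Our contribution}

We give a simpler proof of the main theorem of~\cite{MPS26}, including the reporting of the clique.

\begin{theorem}\label{thm:main}
Given $n$ arcs on a circle, a largest set of pairwise intersecting arcs can be found deterministically in time $O(n\log^2 n)$.
\end{theorem}

The proof takes nothing for granted except sorting. It has no staircases, grid graph, or planarity argument, and the algorithm needs no persistence, lazy updates, or two-dimensional range searching. The work done by these tools in earlier proofs is done here by a greedy rule with two invariants (Section~\ref{sec:greedy}). Like the theorem it reproves, and unlike~\cite{KM26}, our argument concerns unweighted arcs.

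\subsection{Technical overview}

\paragraph{From arcs to strips.}
We start as in~\cite{MPS26}, whose sweep refines that of Bhattacharya and Kaller~\cite{BK97}. We cut the circle at a fixed point and turn the arcs into red and blue points, so that a red and a blue arc are disjoint exactly when the red point dominates the blue one. We then give each red point a blue twin. After this step, each position of the sweep asks how many points must be deleted from a vertical strip to destroy all dominances inside it.

\paragraph{One pairing for all strips.}
We construct a single set of disjoint red--blue pairs such that, for every strip, the answer is the number of pairs inside the strip. As in~\cite{MPS26}, we halve the point set by a line and recurse. The two recursive results tell us how to arrange the points in one list, in which the answer for any strip is the cost of a cheapest cut into a prefix and a suffix. A greedy pass then produces the new pairs.

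\paragraph{Origins of the ideas.}
Encoding all range answers by linearly many pairs is the idea behind Tiskin's seaweeds~\cite{Tis13,Tis15} and behind the rank profile matrix of linear algebra~\cite{DPS17}. Our twins play the role that padding plays in Tiskin's framework. In his language, Lemma~\ref{lem:greedy} computes a min-plus product of two subunit-Monge matrices, for which he has a divide-and-conquer algorithm with the same running time. We prove the lemma from scratch, by adapting the textbook greedy algorithm for unit-time tasks with deadlines~\cite[Section~16.5]{CLRS09} and the folklore technique of keeping Hall's condition in a tree. To our knowledge, the reduction to a list and its greedy solution have not been used for this problem before.

\subsection{Open problems}

Whether time $O(n\log n)$ is possible~\cite{BK97,MPS26} remains open. We also do not know whether our approach extends to weights, since it uses the fact that each point lies in at most one pair.

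\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:reduction} reduces cliques to strips. Section~\ref{sec:pairing} gives the recursion, and Section~\ref{sec:greedy} its greedy step. Section~\ref{sec:wrap-up} concludes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Arcs.}
Arcs are closed, and a \emph{clique} is a set of pairwise intersecting arcs. We may assume that the $2n$ endpoints are distinct, since lengthening the arcs slightly does not change which of them intersect.

\paragraph{Conflicts and covers.}
All our point sets consist of red and blue points in the plane, with distinct $x$-coordinates and distinct $y$-coordinates. A blue point $b$ and a red point $r$ form a \emph{conflict} if $x_b<x_r$ and $y_b<y_r$. A \emph{cover} of a point set $S$ is a set that contains at least one point of every conflict in $S$, and $\tau(S)$ denotes the minimum size of a cover. For reals $i$ and $j$, we define the \emph{strip}
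\[
 S[i,j)=\{q\in S: i\le x_q<j\},\qquad\text{and write}\qquad \tau_S(i,j)=\tau\bigl(S[i,j)\bigr).
\]
We allow $i\ge j$, in which case the strip is empty.

\paragraph{Pairings.}
A \emph{pairing} $P$ is a set of disjoint pairs $(b,r)$, with $b$ blue and $r$ red. The two points of a pair are \emph{partners}; they need not form a conflict. We write
\[
 P(i,j)=\bigl|\{(b,r)\in P: x_b\ge i \text{ and } x_r<j\}\bigr|.
\]
A pairing of points of $S$ \emph{represents} $S$ if $P(i,j)=\tau_S(i,j)$ for all reals $i$ and $j$.

\section{Reduction to strip queries}\label{sec:reduction}

\paragraph{Structure of cliques.}
Choose a point $\phi$ of the circle that is not an endpoint, and number the endpoints $1,\dots,2n$ clockwise from $\phi$. Let $\ell_a<u_a$ be the two endpoints of an arc $a$. If $a$ avoids $\phi$, then it is the interval $[\ell_a,u_a]$, and we color it red. Otherwise it is the complement of the open interval $(\ell_a,u_a)$, and we color it blue.

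For $\theta\in\{\frac12,\frac32,\dots,2n-\frac12\}$, let $A_\theta$ consist of all blue arcs and of the red arcs that contain~$\theta$. Every clique lies in some $A_\theta$. Indeed, its red arcs, if there are any, are pairwise intersecting intervals, so they all contain $\ell+\frac12$, where $\ell$ is the largest of their left endpoints.

\paragraph{The point set.}
Identify each arc $a$ with the point $(\ell_a,-u_a)$ of the same color. A blue arc $b$ and a red arc $r$ are disjoint exactly when $\ell_b<\ell_r$ and $u_r<u_b$, that is, when they form a conflict. Two arcs of $A_\theta$ of the same color meet at $\phi$ or at $\theta$. Hence $A_\theta\setminus K$ is a clique if and only if $K$ is a cover of $A_\theta$.

For each red arc $r$, add a blue point at $(-u_r,\,-u_r-\frac12)$, the \emph{twin} of $r$. It conflicts with exactly those red arcs $r'$ that have $u_{r'}\le u_r$. Let $S$ be the set of all arcs and twins. It has at most $2n$ points, with distinct coordinates on each axis.

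\begin{lemma}\label{lem:reduction}
Let $\beta$ be the number of blue arcs, and let $\rho_\theta$ be the number of red arcs $r$ with $\ell_r<\theta$. If $K$ is a minimum cover of $S[-\theta,\theta)$, then $A_\theta\setminus K$ is a largest clique in $A_\theta$, and its size is
\[
 \beta+\rho_\theta-\tau_S(-\theta,\theta).
\]
\end{lemma}

\begin{proof}
Call a red arc $r$ \emph{expired} if $u_r<\theta$, and let $e$ be the number of expired arcs. The strip $S[-\theta,\theta)$ consists of the expired arcs, their twins, and the arcs $a\in A_\theta$ with $\ell_a<\theta$.

The twins in the strip conflict only with expired arcs. So a cover of $A_\theta$ together with the expired arcs covers the strip, and $|K|\le\tau(A_\theta)+e$.

Each expired arc conflicts with its own twin, so $K$ has at least $e$ points outside $A_\theta$. Every conflict $(b,r)$ in $A_\theta$ lies in the strip, because $0<\ell_b<\ell_r<\theta$, so $K\cap A_\theta$ covers $A_\theta$. It follows that $|K|=\tau(A_\theta)+e$ and that $K\cap A_\theta$ is a minimum cover of $A_\theta$. As $|A_\theta|=\beta+\rho_\theta-e$, the clique $A_\theta\setminus K$ has size $\beta+\rho_\theta-|K|$.
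\end{proof}

\section{Building the pairing}\label{sec:pairing}

The next lemma handles all strips at once.

\begin{lemma}\label{lem:pairing}
For any set $S$ of $m$ points, a pairing that represents $S$ can be computed in time $O(m\log^2 m)$. Afterwards, a minimum cover of any given strip can be found in time $O(m\log m)$.
\end{lemma}

\subsection{Splitting the point set}

Split $S$ by a horizontal line into a set $L$ of \emph{low} points and a set $H$ of \emph{high} points. Let $B$ be the set of low blue points and $R$ the set of high red points. Only $B$ and $R$ take part in conflicts between the two parts. We show that a minimum cover is obtained by choosing one threshold $k$ and treating the four resulting regions of the strip as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|c|c|}
\multicolumn{1}{r}{} & \multicolumn{1}{c}{$i\le x<k$} & \multicolumn{1}{c}{$k\le x<j$}\\ \cline{2-3}
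high & take a minimum cover & take all red points\\ \cline{2-3}
low & take all blue points & take a minimum cover\\ \cline{2-3}
\end{tabular}
\end{center}

\begin{lemma}\label{lem:split}
For all reals $i,j,k$, the union of $B[i,k)$, $R[k,j)$, a cover of $H[i,k)$, and a cover of $L[k,j)$ is a cover of $S[i,j)$. Moreover,
\begin{equation}\label{eq:split}
 \tau_S(i,j)=\min_{k\in\mathbb R}\Bigl(|B[i,k)|+\tau_H(i,k)+|R[k,j)|+\tau_L(k,j)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $(b,r)$ be a conflict in $S[i,j)$. If both points are low, then $b\in B[i,k)$ or both lie in $L[k,j)$. If both are high, then $r\in R[k,j)$ or both lie in $H[i,k)$. Otherwise $b$ is low and $r$ is high, and since $x_b<x_r$, we have $b\in B[i,k)$ or $r\in R[k,j)$. This proves the first claim, and with it the inequality $\le$ in~\eqref{eq:split}.

Conversely, let $K$ be a cover of $S[i,j)$. Let $k$ be the smallest $x$-coordinate of a point of $B[i,j)\setminus K$, or $k=j$ if there is no such point. Then $K$ contains $B[i,k)$. It also contains $R[k,j)$, since any point of that set conflicts with the blue point at $x=k$, which is not in $K$. Finally, $K$ covers $H[i,k)$ and $L[k,j)$, as both are subsets of $S[i,j)$. The four sets are disjoint, so $|K|$ is at least the sum in~\eqref{eq:split} for this $k$.
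\end{proof}

\subsection{The divide and conquer}

We read~\eqref{eq:split} as a problem about cutting a list. Consider a list of red and blue points, in any order. For a suffix $T$ of the list, possibly empty or the whole list, define its \emph{cost}
\[
 c_{ij}(T)=\bigl|\{\text{blue } b\notin T: x_b\ge i\}\bigr|+\bigl|\{\text{red } r\in T: x_r<j\}\bigr|,
\]
where only points of the list are counted. We prove the following lemma in Section~\ref{sec:greedy}.

\begin{lemma}\label{lem:greedy}
Given a list of $m$ points, one can compute in time $O(m\log m)$ a pairing $P$ of its points such that $P(i,j)=\min_T c_{ij}(T)$ for all reals $i$ and $j$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pairing}]
If $m\le1$, the empty pairing represents $S$. Otherwise, split $S$ into $L$ and $H$ at the median $y$-coordinate, and recursively compute pairings $P_L$ and $P_H$ that represent them. Assign \emph{positions} to the points as follows.
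\begin{itemize}
\item The position of a low blue point or a high red point is its own $x$-coordinate.
\item The position of a high blue point or a low red point is the $x$-coordinate of its partner in $P_H$ or $P_L$. If it has no partner, the point is left out.
\end{itemize}
List the points by increasing position. Only partners can tie, and in that case the blue one goes first. We apply Lemma~\ref{lem:greedy} to this list and return the resulting pairing $P$.

To see that $P$ represents $S$, let $T_k$ be the suffix of points with position at least $k$. The cost $c_{ij}(T_k)$ counts
\[
 \underbrace{|B[i,k)|}_{\text{low blue}}
 +\underbrace{P_H(i,k)}_{\text{high blue}}
 +\underbrace{|R[k,j)|}_{\text{high red}}
 +\underbrace{P_L(k,j)}_{\text{low red}}
\]
points. By induction, this is exactly the sum in~\eqref{eq:split}. A suffix that is not of the form $T_k$ separates two partners, and extending it by the blue one gives some $T_k$ without raising the cost. Hence
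\[
 P(i,j)=\min_T c_{ij}(T)=\min_k c_{ij}(T_k)=\tau_S(i,j).
\]
A call spends $O(m\log m)$ time besides its two recursive calls, so the total is $O(m\log^2 m)$.

For reporting, keep the list built in each call. Given $i$ and $j$, one pass over the list evaluates the costs of all suffixes, and so finds a minimizing $k$ in~\eqref{eq:split}. Output $B[i,k)$ and $R[k,j)$, and recursively output minimum covers of $H[i,k)$ and $L[k,j)$. By Lemma~\ref{lem:split}, the result is a minimum cover of $S[i,j)$. Each call is revisited once, for time linear in its size, which gives $O(m\log m)$ in total.
\end{proof}

\section{The greedy step}\label{sec:greedy}

In this section we prove Lemma~\ref{lem:greedy}. Every point of the list carries a \emph{weight}, initially $0$, and the weight of a suffix is the sum of the weights of its points. A blue point is \emph{free} until it is paired. We go through the red points in increasing order of $x$-coordinate, and run the following \emph{round} for each red point $r$.
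\begin{enumerate}
\item Set the weight of $r$ to $+1$.
\item Let $Z$ be the longest suffix of weight $0$, possibly the empty one.
\item If there is a free blue point outside $Z$, let $b$ be the one with the largest $x$-coordinate. Add $(b,r)$ to $P$ and set the weight of $b$ to $-1$.
\end{enumerate}

\paragraph{Invariants.}
We claim that the following hold initially and after each round.
\begin{enumerate}
\item[(a)] Every suffix has nonnegative weight.
\item[(b)] For every real $i$, some suffix of weight $0$ contains all free blue points with $x\ge i$ and no paired blue point with $x<i$.
\end{enumerate}
Initially all weights are $0$, and the whole list satisfies~(b). Consider a round. After step~1, every suffix that contains $r$ has positive weight, so $r\notin Z$. Every suffix longer than $Z$ also has positive weight. Step~3 lowers only the weights of such suffixes, and only by one, so (a) is preserved.

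For (b), fix $i$ and let $T$ be a suffix that satisfies~(b) before the round. There are two cases.
\begin{itemize}
\item \emph{The round pairs a point $b$ with $x_b\ge i$.} Then $b\in T\setminus Z$, so $T$ is longer than $Z$. Thus step~1 raised the weight of $T$ to $1$, and step~3 returns it to $0$. So $T$ still satisfies~(b).
\item \emph{It does not.} Then $Z$, like $T$, contains all free blue points with $x\ge i$. Take the shorter of the two suffixes. It lies within $Z$, so it contains neither $r$ nor a newly paired blue point, and its weight is $0$ throughout the round. It lies within $T$, so it contains no previously paired blue point with $x<i$. So it satisfies~(b).
\end{itemize}

\paragraph{Correctness.}
Fix $i$ and $j$, and stop the algorithm when exactly the red points with $x<j$ have been processed. At this moment, the number of paired blue points with $x\ge i$ equals the final value of $P(i,j)$. Let $T$ be any suffix. Those of these points that lie outside $T$ number at most the first term of $c_{ij}(T)$. By~(a), those inside $T$ number at most the second term. So $P(i,j)\le c_{ij}(T)$.

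For the suffix $T$ given by~(b), both bounds are tight. Every blue point outside $T$ with $x\ge i$ is paired. The paired blue points in $T$ all have $x\ge i$, and since $T$ has weight $0$, they are as many as the processed red points in $T$. Therefore $P(i,j)=\min_T c_{ij}(T)$.

\paragraph{Running time.}
Build a balanced binary tree whose leaves are the entries of the list. For a node $v$, let $Z_v$ be the longest suffix of minimum weight of the sublist below $v$, where the empty suffix is allowed. The node stores four values:
\begin{itemize}
\item the weight $s_v$ of its sublist, and the weight $z_v$ of $Z_v$;
\item the largest free blue point $f_v$ of its sublist, and the largest one $g_v$ outside $Z_v$.
\end{itemize}
Here points are compared by $x$-coordinate, and a missing point counts as $-\infty$. The values at a leaf are immediate. If $v$ has left child $p$ and right child $q$, then $Z_v$ is either $Z_p$ followed by the whole sublist of $q$, or $Z_q$. So
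\[
 s_v=s_p+s_q,\qquad f_v=\max(f_p,f_q),\qquad
 (z_v,g_v)=
 \begin{cases}
  (z_p+s_q,\ g_p) & \text{if } z_p+s_q\le z_q,\\
  (z_q,\ \max(f_p,g_q)) & \text{otherwise.}
 \end{cases}
\]
By~(a), the minimum weight of a suffix of the whole list in step~2 is $0$. Hence $Z_{\mathrm{root}}=Z$, and step~3 reads its point from $g_{\mathrm{root}}$. The tree is built in $O(m)$ time. A round changes at most two leaves, and recomputing their ancestors takes $O(\log m)$ time. Including the sorting of the red points, the total is $O(m\log m)$. This completes the proof of Lemma~\ref{lem:greedy}.\qed

\section{Assembling the algorithm}\label{sec:wrap-up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sort the endpoints, build the point set $S$ of Section~\ref{sec:reduction}, and use Lemma~\ref{lem:pairing} to compute a pairing $P$ that represents $S$. This takes time $O(n\log^2 n)$. Every clique lies in some $A_\theta$, so by Lemma~\ref{lem:reduction} the size of a maximum clique is
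\[
 \max_\theta\,\bigl(\beta+\rho_\theta-P(-\theta,\theta)\bigr).
\]
As $\theta$ increases through the half-integers, this expression starts at $\beta$. It rises by one when $\theta$ passes $\ell_r$, for each red arc $r$, and falls by one when $\theta$ passes $\max(-x_b,x_r)$, for each pair $(b,r)\in P$. Sorting and scanning these $O(n)$ events gives a maximizer $\theta^\star$. The second part of Lemma~\ref{lem:pairing} then finds a minimum cover $K$ of $S[-\theta^\star,\theta^\star)$ in time $O(n\log n)$. We output $A_{\theta^\star}\setminus K$, which is a maximum clique by Lemma~\ref{lem:reduction}.
\end{proof}

\begin{thebibliography}{CLRS09}

\bibitem[AH87]{AH87}
A.~Apostolico and S.~E. Hambrusch.
Finding maximum cliques on circular-arc graphs.
\emph{Information Processing Letters}, 26(4):209--215, 1987.

\bibitem[BK97]{BK97}
B.~K. Bhattacharya and D.~Kaller.
An $O(m+n\log n)$ algorithm for the maximum-clique problem in circular-arc graphs.
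\emph{Journal of Algorithms}, 25(2):336--358, 1997.

\bibitem[CLRS09]{CLRS09}
T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein.
\emph{Introduction to Algorithms}, third edition. MIT Press, 2009.

\bibitem[DPS17]{DPS17}
J.-G. Dumas, C.~Pernet, and Z.~Sultan.
Fast computation of the rank profile matrix and the generalized Bruhat decomposition.
\emph{Journal of Symbolic Computation}, 83, 2017. arXiv:1601.01798.

\bibitem[GGK25]{GGK25}
P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka.
Core-sparse Monge matrix multiplication: Improved algorithm and applications.
In \emph{ESA 2025}, LIPIcs 351, 74:1--74:17, 2025.

\bibitem[Hsu85]{Hsu85}
W.-L. Hsu.
Maximum weight clique algorithms for circular-arc graphs and circle graphs.
\emph{SIAM Journal on Computing}, 14(1):224--231, 1985.

\bibitem[KM26]{KM26}
J.~Koo and D.~Moschetti.
Near-linear time maximum weight clique for objects inscribed in a circle.
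arXiv:2611.37563, 2026.

\bibitem[Kor26]{Kor26}
K.~Korogi.
Near-linear preprocessing for range weighted longest increasing subsequence queries.
arXiv:2610.20983, 2026.

\bibitem[MPS26]{MPS26}
D.~Moschetti, A.~Polak, and J.~Schmidt.
Near-linear time maximum clique in circular arc graphs.
arXiv:2610.24339, 2026.

\bibitem[Tis13]{Tis13}
A.~Tiskin.
Semi-local string comparison: Algorithmic techniques and applications.
arXiv:0707.3619, 2013.

\bibitem[Tis15]{Tis15}
A.~Tiskin.
Fast distance multiplication of unit-Monge matrices.
\emph{Algorithmica}, 71(4):859--888, 2015.

\end{thebibliography}

\end{document}
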